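\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\BN}[3]{\mathcal{M}^{#2}_{#1,#3}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Maximal Brill--Noether loci via a degree gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the non-containments of expected maximal Brill--Noether loci found by Auel, Haburcak, and Larson, using only textbook facts about K3 surfaces. The argument works in every genus $g\ge 10$ and in both directions, so in this range it also reproves the Maximal Brill--Noether Loci Conjecture, a theorem of Auel, Haburcak, and Knutsen.
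\end{abstract}

\maketitle

\section*{Introduction}

When $\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative, the smooth curves of genus $g$ that carry a linear series of dimension $r$ and degree $d$, a $g^r_d$, form a proper subvariety $\BN{g}{r}{d}\subset\M_g$, called a \emph{Brill--Noether locus}. By Serre duality one may assume $d\le g-1$. Such a locus is \emph{expected maximal} if neither adding nor subtracting a point leads to another proper locus, that is, if $\rho(g,r,d+1)\ge0$ and $\rho(g,r-1,d-1)\ge 0$. The Maximal Brill--Noether Loci Conjecture of Auel and Haburcak \cite{AH} asserts that, for $g\neq 7,8,9$, no expected maximal locus lies in another. Auel, Haburcak, and Larson proved the following cases \cite[Theorems 1, 2, and 4.9]{AHL}.

\begin{theoremintro}\label{thm:one}
Let $r\ge2$ and $g\ge 4(r+1)^{5/2}+(r+1)^2+2(r+1)^{3/2}$. If $\BN{g}{r}{d}$ and $\BN{g}{s}{e}$ are expected maximal and $s>r$, then $\BN{g}{r}{d}\nsubseteq\BN{g}{s}{e}$.
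\end{theoremintro}

\begin{theoremintro}\label{thm:twenty}
In genus $20$, no expected maximal locus is contained in another.
\end{theoremintro}

Their method is to compute and estimate the largest gonality stratum inside each locus. It rests on the theorems of Pflueger \cite{Pf} and Jensen--Ranganathan \cite{JR} on general $k$-gonal curves, and in genus $20$ also on \cite{AH}. After further cases were obtained by degeneration \cite{Bud,BH,Te}, Auel, Haburcak, and Knutsen \cite[Theorem 1]{AHK} settled the conjecture using K3 surfaces. In particular, they proved the following statement, which contains both theorems above.

\begin{theoremintro}\label{thm:all}
Let $g\ge10$ and let $\BN{g}{r}{d}$ be expected maximal. Some smooth curve of genus $g$ has a $g^r_d$ but no $g^s_e$ with $\rho(g,s,e)<0$, $e\le g-1$, and $(s,e)\ne(r,d)$.
\end{theoremintro}

In this note, we give a short direct proof of Theorem~\ref{thm:all}, and hence of Theorems~\ref{thm:one} and~\ref{thm:twenty}. Beyond basic surface theory, we quote only the existence of K3 surfaces with a given Picard lattice and Saint-Donat's criterion for base points. No theorem of Brill--Noether theory, classical or refined, is used.

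Several ingredients come from earlier work. Studying a special linear series through an endomorphism of a vector bundle is Lazarsfeld's idea \cite{Laz}. The surfaces, and the plan of breaking that bundle into two pieces, are those of \cite{AHK}. Lemma~\ref{lem:split}, which we prove in full, corresponds to one step of Shatova's harmonic filtrations \cite{Sh}, introduced to study Brill--Noether general K3 surfaces; Haburcak \cite{Ha} uses related techniques to lift linear series.

The simplification lies in two observations. First, the Picard lattice has a \emph{degree gap}: for $r\ge2$, only two classes of non-negative square have small positive degree (Lemma~\ref{lem:gap}). So one splitting step suffices, and the classes of the two pieces can be read off from their degrees. This replaces the study of decomposition rigidity and of $(-2)$-curves in \cite{AHK}. Second, the numerical analysis of the two pieces, which takes a section in \cite{AHK}, reduces to the inequality $(u-2)(v-2)\ge0$ (Proposition~\ref{prop:bound}). We do not recover the results of \cite{AHL,AHK} on loci that are not expected maximal.

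\subsection*{Outline}
Section~\ref{sec:background} fixes notation and recalls what we need about K3 surfaces. Section~\ref{sec:gap} establishes the degree gap and the splitting step. Section~\ref{sec:app} proves the three theorems.

\section{Brill--Noether loci and K3 surfaces}\label{sec:background}

The ground field is $\mathbb{C}$, and all sheaves are coherent.

\subsection{Expected maximal Brill--Noether loci}
From now on, fix $g\ge10$ and an expected maximal locus $\BN{g}{r}{d}$, with $r\ge 1$. Put
\[
a=r+1,\qquad b=g-d+r,\qquad d'=2g-2-d,
\]
so that $d=g-1+a-b$ and $d'=d+2(b-a)$. The hypotheses on $(g,r,d)$ read
\begin{equation}\label{eq:max}
2\le a\le b,\qquad (a-1)b\le a(b-1)\le g<ab.
\end{equation}

\begin{lemma}\label{lem:num}
We have $b\ge4$, $d\ge5$, and $(a+1)(b+1)\le 2g+1$.
\end{lemma}

\begin{proof}
The first two claims follow from $b^2>g$ and $d\ge g-(b-1)\ge g/2$. Since $(a+1)(b+1)=a(b-1)+(2a+b)+1$, the third follows once $2a+b\le g$. For $a=2$ and $a=3$, this says $5+\lfloor g/2\rfloor\le g$ and $7+\lfloor g/3\rfloor\le g$, which hold for $g\ge10$. For $a\ge4$, we have $2a+b\le 3b\le 4(b-1)\le g$.
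\end{proof}

\subsection{K3 surfaces}
We quote two standard facts.
\begin{itemize}
\item[(K1)] If $\Lambda$ is an even lattice of signature $(1,1)$ and $H\in\Lambda$ has $H^2>0$, then there are a projective K3 surface $S$ and an isometry $\Lambda\cong\Pic(S)$ under which $H$ is nef. See \cite[Corollary 2.9]{Mo} and \cite[Chapter 8, \S2]{Huy}.
\item[(K2)] If $H$ is a nef and big class on a K3 surface, and no class $D$ has $D^2=0$ and $D\cdot H=1$, then $|H|$ is base point free and its general member is smooth and irreducible. See \cite{SD} or \cite[Chapter 2, \S3]{Huy}.
\end{itemize}

For a sheaf $F$ on a K3 surface $S$, set $\sigma(F)=\chi(F)-\rk F$. This is additive in exact sequences. Riemann--Roch and Serre duality give
\[
2\rk(F)\,\sigma(F)-c_1(F)^2=\chi(F,F)=2\dim\Hom(F,F)-\dim\Ext^1(F,F).
\]
If $F$ is \emph{simple}, meaning that $\Hom(F,F)=\mathbb{C}$, we obtain Mukai's inequality \cite{Mu}
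\begin{equation}\label{eq:mukai}
\rk(F)\,\sigma(F)\le \tfrac12c_1(F)^2+1.
\end{equation}

\subsection{Lazarsfeld--Mukai bundles}\label{subsec:LM}

\begin{defn}
A sheaf $E$ on $S$ is \emph{admissible} if it is nonzero, torsion free, and globally generated, and $H^1(E)=H^2(E)=0$.
\end{defn}

The basic example is the construction of \cite{Laz}. Let $C\subset S$ be a smooth irreducible curve, and let $N$ be a line bundle on $C$ such that $N$ and $\omega_C\otimes N^{-1}$ are globally generated. The kernel of the evaluation map $H^0(N)\otimes\calO_S\to N$ is a vector bundle with $H^0=H^1=0$. Its dual $E$ therefore has $H^1(E)=H^2(E)=0$, and fits into an exact sequence
\[
0\to H^0(N)^\vee\otimes\calO_S\to E\to\omega_C\otimes N^{-1}\to0.
\]
As $H^1(\calO_S)=0$, it follows that $E$ is admissible, with
\begin{equation}\label{eq:LM}
\rk E=h^0(N),\qquad c_1(E)=[C],\qquad \sigma(E)=h^1(N).
\end{equation}

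\section{The degree gap}\label{sec:gap}

\subsection{Classes of small degree}
Write $\alpha=a-2$, $\beta=b-2$, and $m=g+3-a-b$. Let $\Lambda=\Z A\oplus\Z B$ be the even lattice with
\[
A^2=2\alpha,\qquad B^2=2\beta,\qquad A\cdot B=m.
\]
Set $H=A+B$ and $\deg D=D\cdot H$. Then $H^2=2g-2$, $\deg A=d$, and $\deg B=d'$.

The inequality $g\ge a(b-1)$ is equivalent to
\begin{equation}\label{eq:m}
m>(\alpha+1)\beta.
\end{equation}
Hence $(B-A)^2=2(\alpha+\beta-m)\le-2$, and $\Lambda$ has signature $(1,1)$. Since $d\ge m>r\beta$ and $d'\le d+2\beta$, we also have
\begin{equation}\label{eq:dd}
d\le d'<3d,\qquad\text{and}\qquad d'<2d\ \text{ if } r\ge2.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $D\in\Lambda$ satisfy $D^2\ge0$ and $0<\deg D\le d'$. Then $D\in\{A,B\}$, or else $r=1$ and $D=2A$. In particular, a class of non-negative square and positive degree has degree at least $d$.
\end{lemma}

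\begin{proof}
If both coefficients of $D$ are non-negative, the claim follows from \eqref{eq:dd}. Otherwise, as $\deg D>0$, we have $D=\pm(xA-yB)$ with $x,y\ge1$. We reach a contradiction by showing that $|xd-yd'|>d'$. When $a=b$, we may assume $x\ge y$ by symmetry.

If $x<y$, then $a<b$, so $d<d'$ and $yd'-xd>(y-x)d'\ge d'$.

If $x\ge y$, then $D^2\ge0$ and \eqref{eq:m} give
\[
\alpha x^2\ge mxy-\beta y^2\ge(m-\beta)xy>\alpha\beta xy.
\]
Thus $\alpha\ge1$ and $x\ge\beta y+1$. Since $\beta\ge2$ and $d\ge5$, we have $(\beta-1)d>4(\beta-\alpha)=2(d'-d)$, that is, $\beta d-d'>d'-d\ge 0$. Therefore $xd-yd'\ge d+y(\beta d-d')>d'$.
\end{proof}

By (K1), we may fix a K3 surface $S$ with $\Pic(S)=\Lambda$ and $H$ nef.

\begin{prop}\label{prop:exist}
The system $|H|$ contains smooth irreducible curves. Each has genus $g$ and carries a $g^r_d$.
\end{prop}

\begin{proof}
Such curves $C$ exist by (K2) and Lemma~\ref{lem:gap}, and have genus $g$ by adjunction. The classes $-A$ and $A-H=-B$ have negative degree, so they are not effective. Hence $h^0(A|_C)\ge h^0(A)\ge\chi(A)=r+1$, and $A|_C$ has degree $d$.
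\end{proof}

\subsection{Splitting a non-simple sheaf}
For a sheaf $G$ on $S$, write $\deg G=c_1(G)\cdot H$.

\begin{lemma}\label{lem:pos}
Let $G$ be a nonzero, torsion free, globally generated sheaf with $H^2(G)=0$. Then $c_1(G)^2\ge0$ and $\deg G\ge d$. If $G$ is admissible, then also $\sigma(G)\ge1$.
\end{lemma}

\begin{proof}
Let $n=\rk G$. Outside a finite set, $G$ is locally free and $\det G$ is globally generated. So $c_1(G)$ is nef, and $c_1(G)^2\ge0$. If $\det G$ were trivial, then $n$ general sections would give a map of vector bundles $\calO_S^n\to G^{\vee\vee}$ with nonzero constant determinant. We would get $G\subset\calO_S^n$, whereas $\Hom(G,\calO_S)=H^2(G)^\vee=0$. Thus $c_1(G)\neq0$. The Hodge index theorem gives $\deg G>0$, and Lemma~\ref{lem:gap} gives $\deg G\ge d$.

Finally, $G$ is globally generated and $G\not\cong\calO_S^n$, so $h^0(G)>n$. For admissible $G$, this says $\sigma(G)\ge1$.
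\end{proof}

\begin{lemma}[cf.\ \cite{Laz,Sh}]\label{lem:split}
If $E$ is admissible and not simple, then there is an exact sequence
\begin{equation}\label{eq:split}
0\to F\to E\to Q\to0
\end{equation}
with $F$ simple, $Q$ admissible, $1\le\rk F\le\rk Q$, and $\deg Q\le\deg E-d$. In particular, $\deg E\ge2d$.
\end{lemma}

\begin{proof}
A nonzero torsion free sheaf that is not simple has a nonzero endomorphism of less than full rank. Indeed, the characteristic polynomial of a non-scalar endomorphism has constant coefficients, and we can subtract one of its roots.

Choose a nonzero endomorphism $\phi$ of $E$ of least possible rank $k$, so that $0<k<\rk E$. Let $I$ be its image, let $F\subset E$ be the saturation of $I$, and let $Q=E/F$. For any nonzero endomorphism $\psi$ of $F$, the endomorphism $\psi\circ\phi$ of $E$ has the same rank as $\psi$, so this rank is $k$. Hence $F$ is simple. As $\phi(F)\subset F$, the map $\phi$ acts on $F$ by a scalar $\lambda$. Then $\phi-\lambda$ is nonzero and factors through $Q$, so $k\le\rk(\phi-\lambda)\le\rk Q$.

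Both $I$ and $Q$ are nonzero torsion free quotients of $E$, so they are globally generated with $H^2=0$. Since $F/I$ is torsion, $H^2(F)=0$ as well. Thus $H^1(Q)=0$, and $Q$ is admissible. Lastly, Lemma~\ref{lem:pos} and the nefness of $H$ give $\deg F\ge\deg I\ge d$ and $\deg Q\ge d$.
\end{proof}

\section{Applications to expected maximal Brill--Noether loci}\label{sec:app}

\subsection{The two pieces}
In this subsection, $E$ is an admissible sheaf with $c_1(E)=H$ such that $p=\rk E$ and $q=\sigma(E)$ satisfy $pq>g$. By \eqref{eq:mukai}, $E$ is not simple, so we may fix a sequence \eqref{eq:split}.

\begin{lemma}\label{lem:two}
The sheaf $Q$ is simple, and $\{c_1(F),c_1(Q)\}=\{A,B\}$.
\end{lemma}

\begin{proof}
We have $\deg Q\le 2g-2-d=d'$. By Lemmas~\ref{lem:pos} and~\ref{lem:gap}, either $c_1(Q)\in\{A,B\}$, or $r=1$ and $c_1(Q)=2A$. If $r\ge2$, then $\deg Q<2d$ by \eqref{eq:dd}, so $Q$ is simple by Lemma~\ref{lem:split}, and we are done.

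Now let $r=1$, a case not needed for Theorem~\ref{thm:one}. Here $A^2=0$. By \eqref{eq:mukai}, a simple torsion free sheaf of class $B-A$ has $\sigma\le0$. One of class $A$ or $2A$ has $\sigma\le1$, and has rank $1$ if it is admissible. So if $Q$ is simple of class $2A$, then $p\le2$ and $q\le1$, contradicting $pq>g$.

If $Q$ is not simple, apply Lemma~\ref{lem:split} again to get $0\to F'\to Q\to Q'\to0$. Then $\deg Q'\le d'-d<\min\{2d,d'\}$, so $Q'$ is simple of class $A$. As $\deg Q\ge 2d$, we have $c_1(Q)\in\{2A,B\}$, so $F$ and $F'$ have classes $A$ and $B-A$ in some order. Hence $q\le2$ and $p\le2\rk Q\le4\rk Q'=4$, again contradicting $pq>g$.
\end{proof}

\begin{prop}\label{prop:bound}
We have $\min\{p,q\}\le a$ and $\max\{p,q\}\le b$.
\end{prop}

\begin{proof}
Let $(p_1,q_1)$ be the value of $(\rk,\sigma)$ on whichever of $F,Q$ has class $A$, and let $(p_2,q_2)$ be its value on the other. Both sheaves are simple, so additivity and \eqref{eq:mukai} give
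\[
p=p_1+p_2,\qquad q=q_1+q_2,\qquad p_1q_1\le a-1,\qquad p_2q_2\le b-1.
\]
The integers $p_i,q_i$ are all positive. Indeed, $\sigma(Q)\ge1$ by Lemma~\ref{lem:pos}, and $\sigma(F)\le0$ would give $pq\le2\rk(Q)\,\sigma(Q)\le2(b-1)\le g$.

Put $u=p_1q_2$ and $v=p_2q_1$, so that $uv\le(a-1)(b-1)$. If $u,v\ge2$, then $(u-2)(v-2)\ge0$, that is, $u+v\le2+uv/2$. Lemma~\ref{lem:num} then yields
\begin{equation}\label{eq:key}
pq=p_1q_1+p_2q_2+u+v\le a+b+\frac{(a-1)(b-1)}2=\frac{(a+1)(b+1)}2<g+1,
\end{equation}
a contradiction. So $v=1$ or $u=1$. In the first case $p_2=q_1=1$, whence $p\le a$ and $q\le b$. In the second $p_1=q_2=1$, whence $p\le b$ and $q\le a$.
\end{proof}

\subsection{Non-containments}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:exist}, there is a smooth irreducible curve $C\in|H|$, and it has genus $g$ and a $g^r_d$. Suppose that $C$ has a $g^s_e$ with $\rho(g,s,e)<0$ and $e\le g-1$. Then there are line bundles $N$ on $C$ with
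\[
h^0(N)\ge s+1,\qquad h^1(N)\ge g-e+s\ge s+1.
\]
Among all of these, of any degree, choose one maximizing $h^0(N)+h^1(N)$, a sum that is at most $2g$. Removing a base point from $N$ or from $\omega_C\otimes N^{-1}$ would increase the sum, so both are globally generated.

Since $h^0(N)h^1(N)\ge(s+1)(g-e+s)>g$, Proposition~\ref{prop:bound} applies to the bundle $E$ of \eqref{eq:LM}. It gives $s+1\le a$ and $g-e+s\le b$. If either inequality were strict, \eqref{eq:max} would give $(s+1)(g-e+s)\le g$. So both are equalities, and $(s,e)=(r,d)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:twenty}]
In both statements $g\ge10$. The curve provided by Theorem~\ref{thm:all} lies in $\BN{g}{r}{d}$ and in no other expected maximal locus.
\end{proof}

\begin{remark}
The last inequality in \eqref{eq:key} detects the exceptional genera. For $(g,a,b)=(7,3,3)$, $(8,2,5)$, and $(9,3,4)$, one has $(a+1)(b+1)=2g+2$. The value $pq=g+1$ is then attained by the sums $(p_1,q_1)+(p_2,q_2)$ equal to
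\[
(1,2)+(1,2),\qquad (1,1)+(2,2),\qquad (1,2)+(1,3).
\]
These match the known containments $\BN{7}{2}{6}\subset\BN{7}{1}{4}$, $\BN{8}{1}{4}\subset\BN{8}{2}{7}$, and $\BN{9}{2}{7}\subset\BN{9}{1}{5}$ (see \cite[\S6]{AH}). The last of them shows that the bound $g\ge10$ in Theorem~\ref{thm:all} cannot be lowered.
\end{remark}

\end{document}
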